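\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\ch}{ch}

\begin{document}
\title{EQUATIONS AND HILBERT FUNCTION OF THE PL\"UCKER IMAGE
OF A QUOT SCHEME IN EVERY GENUS}
\author{Claude}
\date{Autonomous unpublished manuscript}
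\maketitle

\begin{abstract}
Ravi, Rosenthal and Wang showed that the degree of the Pl\"ucker image of
a Quot scheme over $\PP^1$ is given by the formula of Vafa and
Intriligator. We replace $\PP^1$ by any smooth projective curve, and the
degree by the whole homogeneous coordinate ring. The ideal of the image is
generated by explicit quadrics, the ring is Cohen--Macaulay, and every
value of its Hilbert function is given by a formula of Vafa--Intriligator
type. For maps of degree $q$ from a curve of genus $g\ge1$ to
$\Grass(m,m+p)$, with $m\ge p\ge2$ and fixed determinant, this holds for
$q\ge mg+p$, except for some special determinants when $m=p$ and
$g\ge m^2$. The bound is best possible on every curve.
\end{abstract}

Fix a smooth connected projective curve $C$ of genus $g$ over $\C$, a line
bundle $L$ of degree $q$ on $C$, and a vector space $V$ of dimension
$n=m+p$. Write $X(L)=X_{m,p}(L)$ for the scheme of rank $m$ subsheaves
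$A\subset V\otimes\cO_C$ with $\det A^*\simeq L$. It is a fibre of the
determinant map from a Quot scheme to $\Pic^qC$, and its expected dimension
is
$$N=nq-mp(g-1)-g .$$
The subbundles among these $A$ are the maps $C\to\Grass(m,n)$ that pull the
hyperplane bundle back to $L$. Top exterior powers give the generalized
Pl\"ucker map
$$\kappa:X(L)\longrightarrow\PP\bigl(\wedge^mV\otimes H^0(L)\bigr).$$
Its reduced image $K^L_{m,p}$ consists of the sections $\omega$ all of
whose values are decomposable. Duality identifies $K^L_{m,p}$ with
$K^L_{p,m}$, and $K^L_{m,1}$ is a projective space, so we assume
$m\ge p\ge2$.

For $C=\PP^1$, Ravi, Rosenthal and Wang~\cite{RRW} computed the degree of
$K^L_{m,p}$ and of its Schubert subvarieties, and matched it with the
prediction of Vafa and Intriligator. That prediction has since been proved
in all genera~\cite{Be,ST,MO}, and Sinha and Zhang~\cite{SZ} have found its
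analogue for virtual Euler characteristics. Over $\PP^1$ much more than
these numbers is known. Sottile and Sturmfels~\cite{SS} showed that the
coordinate ring is normal, Cohen--Macaulay and Koszul. See~\cite{BF} for
other flag varieties, and~\cite{GLS} for the cohomology of tautological
bundles. For $g>0$ the Quot scheme is in general singular, although it is
irreducible for large $q$~\cite{BDW,PR}. We know of no earlier general
description of the coordinate ring in this case.

Suppose that $g=0$ and $q\ge0$, or that $g\ge1$ and
\begin{equation}\label{b1} q\ge mg+p .\end{equation}
If $m=p$ and $g\ge m^2$, suppose also that $L$ is general in $\Pic^qC$ or
that
\begin{equation}\label{b2} mq>(m^2+1)g .\end{equation}
We then call $L$ \emph{admissible}. For admissible $L$ we prove that
$K^L_{m,p}$ is irreducible of dimension $N$ and arithmetically
Cohen--Macaulay, and that explicit quadrics generate its ideal
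(Theorem~\ref{main}). We also compute its Hilbert function in every degree
(Theorem~\ref{hilb}). The same calculation gives back the formula
of~\cite{RRW} when $g=0$. For $g\ge1$ the first theorem fails for every $C$
and $L$ below the bound~\eqref{b1}, and \eqref{b2} cannot be omitted
(Proposition~\ref{sharp}). We do not prove the Koszul property, and for the
Schubert subvarieties we obtain only the degrees.

The main idea is to let the bundle $V\otimes\cO_C$ move. Then $X(L)$
becomes a fibre of a family with smooth total space, on which the
Kawamata--Viehweg theorem applies when $m=p$. Both the vanishing of higher
cohomology and the surjectivity of maps between spaces of sections pass
from the total space to a fibre of the expected dimension, whatever its
singularities.

Section~1 estimates the dimension of $X(L)$. Section~2 constructs the
family and proves the vanishing statements. Section~3 determines the
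coordinate ring and shows that the range is sharp. Section~4 computes the
Hilbert function and the degrees.

\section{The dimension of $X(L)$}

By the deformation theory of Quot schemes, every component of $X(L)$ has
dimension at least $N$, and $X(L)$ is a local complete intersection if its
dimension is $N$. We bound the dimension from above by a higher rank form of
the arguments of Clifford and Martens~\cite{ACGH}. Let $\Omega$ be the
canonical bundle of $C$.

\begin{lem}\label{petri}
Let $G$ be a bundle of rank $\rho$ such that $G$ and $\Omega\otimes G^*$ are
generically generated by global sections. Put $u=h^0(G)$, $w=h^1(G)$ and
$\gamma=(u+w-\rho)/\rho$. Then $\gamma\le g$. The image $P$ of the Petri map
$$H^0(G)\otimes H^0(\Omega\otimes G^*)\to H^0(\Omega\otimes\End G)$$
has dimension at least $\rho^2\gamma$, and its image modulo
$H^0(\Omega)\cdot{\rm id}$ has dimension at least $(\rho^2-1)\gamma$.
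\end{lem}

\begin{proof}
Take a general point $x$ with a local coordinate $z$. Let $G_i\subset G_x$
be the space of coefficients of $z^i$ in the sections of $G(-ix)$. Define
$G'_j\subset G_x^*$ in the same way from $\Omega\otimes G^*$. Then
$G_0=G_x$ and $G_0'=G_x^*$. Both sequences decrease. Indeed, as $x$ is
general, a section of $G(-ix)$ moves with $x$, and its derivative with
respect to $x$ has $-i$ times the same coefficient in order $i-1$.

Since $h^0(\Omega(-gx))=0$, the spaces $G_i$ and $G'_j$ are orthogonal for
$i+j\ge g$. Hence
$u+w=\sum_{i=0}^g(\dim G_i+\dim G'_{g-i})\le\rho(g+1)$, that is,
$\gamma\le g$.

Choose bases $e_a$ and $f_b$ such that $G_i=\langle e_a:i<\alpha_a\rangle$
and $G'_j=\langle f_b:j<\beta_b\rangle$. Here $\alpha_a,\beta_b\ge1$,
$\sum\alpha_a=u$ and $\sum\beta_b=w$. The leading coefficients of order $l$
of $P$ include
$$P_l=\langle e_a\otimes f_b:\ l\le\alpha_a+\beta_b-2\rangle ,$$
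and $\sum_l\dim P_l=\sum_{a,b}(\alpha_a+\beta_b-1)=\rho^2\gamma$. The space
$H^0(\Omega)\cdot{\rm id}$ supplies the leading coefficient id in each order
$l<g$. If ${\rm id}\in P_l$, then, id being invertible, some permutation
$\tau$ satisfies $l+2\le\alpha_a+\beta_{\tau(a)}$ for all $a$. Summing gives
$l+1\le\gamma$. So
$\dim(P+H^0(\Omega)\cdot{\rm id})\ge\rho^2\gamma+g-\gamma$.
\end{proof}

\begin{pr}\label{dim}
If $L$ is admissible, then $X(L)$ is integral of dimension $N$. It is normal
if $g=0$, or if the inequalities required for admissibility hold with $q-1$
in place of $q$.
\end{pr}

\begin{proof}
The scheme is not empty, since $h^0(L)>0$. Let $\mathcal B$ be the stack of
rank $m$ bundles $E$ with an isomorphism $\det E\simeq L$. It is smooth and
irreducible of dimension $(m^2-1)(g-1)$. The generically surjective maps
$V^*\otimes\cO_C\to E$ with $E\in\mathcal B$ form a $\C^*$-bundle over
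$X(L)$. Where $H^1(E)=0$, they form an open subset of a vector bundle over
an open substack of $\mathcal B$. The corresponding part of $X(L)$, if not
empty, is therefore smooth and irreducible of dimension $N$.

For the other $E$ put $F=\Omega\otimes E^*$, and let $G\subset F$ be the
saturation of the subsheaf generated by $H^0(F)$. Lemma~\ref{petri} applies
to $G$, because $\Omega\otimes G^*$ is a quotient of $E$. We have
$u=h^1(E)\ge\rho\ge1$. Fixing $\rho,u,w$ defines finitely many constructible
sets $\Sigma\subset\mathcal B$. The part of $X(L)$ over $\Sigma$ has
dimension at most $N-c$, where
$$c={\rm codim}\,\Sigma-nu .$$
Recall that $P$ annihilates the tangent vectors to any smooth family of
bundles $G$ with $h^0(G)$ constant.

Suppose $\rho<m$. The stack of pairs $G\subset F$ with $\det F$ fixed has
dimension $\dim\mathcal B+\chi(G^*\otimes F/G)$, and it is smooth over the
stack of all $G$. Since $\deg G=u-w+\rho(g-1)$ and $\deg F=2m(g-1)-q$, we get
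$${\rm codim}\,\Sigma\ge\rho^2\gamma-\chi(G^*\otimes F/G)
=\rho(u+w-\rho)+\rho q+m(u-w)-\rho^2(g-1).$$
Using $u+w\le\rho(g+1)$ and $u\ge\rho$, we find
$$c\ge\rho q-\rho^2g-(m-\rho)(u+w)+(m-p)u\ge\rho\,(q-mg-p+\rho).$$

Suppose $\rho=m$. Then $m\gamma=2u+q-mg$, and
$$c\ge(m^2-1)\gamma-nu=m(q-mg)+(m-p)u-\gamma .$$
If $m>p$, this is at least $(m-1)(q-mg)\ge2$. If $m=p$, it is at least
$mq-(m^2+1)g$; note that \eqref{b1} implies \eqref{b2} when $g<m^2$. For
general $L$ the term $-\gamma$ can be dropped. To see this, apply the bound
$m^2\gamma$ among bundles of all determinants, and restrict to a general
fibre of the determinant map.

Thus $c\ge1$ in all cases, and $c\ge2$ under the stronger hypothesis. For
$g=0$ there are no sets $\Sigma$. So $X(L)$ is an irreducible, generically
smooth local complete intersection, and under the stronger hypothesis it is
smooth in codimension one.
\end{proof}

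\section{Deformations of the trivial bundle}

Choose a smooth affine variety $T$, a point $0\in T$, and a bundle $\cV$ on
$C\times T$ with $\cV_0=V\otimes\cO_C$, such that the Kodaira--Spencer map
is everywhere surjective. One can take a neighbourhood of the evaluation map
in the Quot scheme of $V\otimes H^0(\cO_C(l))\otimes\cO_C(-l)$, for
$l\gg0$. After shrinking $T$, the ideal $\mathfrak m$ of $0$ is generated by
a regular sequence $t_1,\dots,t_e$. If $\C^*$ acts on $V$, we can make these
choices equivariantly, with the $t_i$ eigenvectors.

Let $f:\cX(L)\to T$ be the relative Quot scheme of rank $m$ subsheaves
$s:A\hookrightarrow\cV_t$ with $\det A^*\simeq L$, and put $B=\cV_t/A$. For
the universal subsheaf, $\det A^*=L\boxtimes H$ with $H$ a globally
generated line bundle on $\cX(L)$. On $X(L)=f^{-1}(0)$ we have
$H=\kappa^*\cO(1)$. Let $M$ be the space of $n\times m$ matrices. The next
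lemma is a framed form of an observation of Laumon~\cite{La}.

\begin{lem}\label{smooth}
Let $D\subset C$ be a finite set, and let $\cX^D\to\cX(L)$ be the bundle of
frames of the fibres $A_y$ and $\cV_{t,y}$ for $y\in D$. Then the map
$\cX^D\to M^D$ given by the values $s(y)$ is smooth.
\end{lem}

\begin{proof}
Given a small extension of Artin rings, lift $A$ with its determinant and
frames, and lift $t$ with the frames of $\cV_t$. The obstruction to lifting
$s$ with prescribed values on $D$ lies in $H^1(A^*\otimes\cV_t(-D))$. By the
choice of $T$, the framed lift of $\cV_t$ can be changed by any element of
$H^1(\End\cV_t(-D))$. This changes the obstruction by the image of that
element under composition with $s$. The latter map is onto, because
$\cV_t^*\to A^*$ has a cokernel of finite length.
\end{proof}

In particular $\cX(L)$ is smooth. If $\pi$ denotes projection along $C$,
the class of its tangent bundle is
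\begin{equation}\label{tan}
f^*\mathcal T_T+R\pi_*(A^*\otimes B)-\cO^{\oplus g}.
\end{equation}
The locus $Y_y$ where $s(y)$ is not injective has codimension $p+1$. So the
subbundles are dense in $\cX(L)$. A subbundle is determined by its Pl\"ucker
coordinates, and hence $H$ is nef and big on each component of $\cX(L)$,
relative to its image in $T$.

We use the relative Kawamata--Viehweg theorem~\cite[Theorem 1-2-3]{KMM}: on
a smooth variety, projective and surjective over an affine variety, the
canonical bundle twisted by a relatively nef and big line bundle has no
higher cohomology. Put
$$\cR(L)=\bigoplus_{k\ge0}H^0(\cX(L),H^k),\qquad
R(L)=\cR(L)/\mathfrak m\cR(L).$$

\begin{pr}\label{van}
Let $m=p$ and $q\ge mg$.
\begin{itemize}
\item[1)] $H^i(\cX(L),H^k)=0$ for $i>0$ and $k\ge0$.
\item[2)] For $x\in C$ there is a natural surjection $\cR(L(x))\to\cR(L)$.
\item[3)] For $x\ne y$, the kernel of $\cR(L(x+y))\to\cR(L)$ is the sum of
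the kernels of the maps to $\cR(L(x))$ and $\cR(L(y))$.
\end{itemize}
Statements 2) and 3) also hold for the rings $R$.
\end{pr}

\begin{proof}
Let $\Gamma$ be a smooth complete curve mapping to a fibre of $f$, and put
$E=A^*$ on $C\times\Gamma$ and $h=H\cdot\Gamma$. By Riemann--Roch,
$$\deg R\pi_*(E\otimes\cV_t)=n\ch_2E-n(g-1)h,\qquad
\deg R\pi_*\End E=2m\ch_2E-2qh .$$
As $n=2m$, the terms $\ch_2E$ cancel in \eqref{tan}. Numerically over $T$,
$$-K_{\cX(L)}\equiv2\bigl(q-m(g-1)\bigr)H ,$$
which proves 1).

Let $D$ be $x$ or $x+y$, and let $d$ be its degree. Let
$\tilde\cX\to\cX(L(D))$ parametrize in addition, for each $v\in D$, an
$m$-plane $\Lambda_v\subset\cV_{t,v}$ containing $s(A_v)$. By
Lemma~\ref{smooth}, its local properties can be read off on $M^D$. So
$\tilde\cX$ is smooth and birational to $\cX(L(D))$. The equation
$\det(A_v\to\Lambda_v)=0$ defines a reduced divisor $\mathcal E_v$ which
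maps onto $Y_v$, and the relative canonical divisor is $p\sum\mathcal E_v$.
Moreover $\mathcal E_v\sim H-\lambda_v$, where $\lambda_v=\det\Lambda_v^*$
is nef over $T$. Therefore
$$kH-\sum\mathcal E_v-K_{\tilde\cX}\equiv
\bigl(k+2(q-mg)+2m-d(m-1)\bigr)H+(m+1)\sum\lambda_v .$$
The coefficient of $H$ is positive. The vanishing theorem and the Leray
spectral sequence give
\begin{equation}\label{h1}
H^1\Bigl(\cX(L(D)),\,H^k\otimes\bigcap_{v\in D}\cI_v\Bigr)=0,
\end{equation}
where $\cI_v$ is the ideal of $Y_v$.

The scheme $Y=\bigcap_{v\in D}Y_v$ is normal, by Lemma~\ref{smooth} and the
normality of generic determinantal varieties. It is resolved by choosing a
line in each $\ker s(v)$. Such a choice is the same as a sheaf $A'$ with
$A\subset A'\subset\cV_t$ and $A'/A\simeq\cO_D$. The resolution is thus a
$(\PP^{m-1})^d$-bundle over $\cX(L)$, and on it the two pullbacks of $H$
agree. Hence $H^0(Y,H^k)=\cR_k(L)$.

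For $d=1$, \eqref{h1} now gives 2). For $d=2$ it gives 3), by the sequence
$$0\to\cI_x\cap\cI_y\to\cI_x\oplus\cI_y\to\cI_x+\cI_y\to0 .$$
The last assertion follows because reduction modulo $\mathfrak m$ is right
exact.
\end{proof}

\section{Equations of $K^L_{m,p}$}

Put $W=\wedge^mV$. For $1\le j\le m$ let
$$\pi_j:W\otimes W\to U_j=\wedge^{m-j}V\otimes\wedge^{m+j}V$$
be the natural map, which moves $j$ factors from the left to the right.

\begin{de}\label{quad}
$S(L)$ is the ring of polynomial functions of $\omega\in W\otimes H^0(L)$,
modulo the quadrics expressing the following condition: for each $j$, the
section $\pi_j(\omega(x)\otimes\omega(y))$ vanishes to order at least $j$
along the diagonal of $C\times C$.
\end{de}

These quadrics vanish on $K^L_{m,p}$. Indeed, if locally
$\omega=a_1\wedge\dots\wedge a_m$, each moved factor $a_i(x)$ may be
replaced by $a_i(x)-a_i(y)$. In a local coordinate they are the
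semi-infinite Pl\"ucker relations of Feigin and Makedonskyi~\cite{FM}. We
need the following result. It is the main theorem of Linshaw and
Song~\cite{LS} in the case of vectors only; its second half goes back
to~\cite{FM}.

\begin{pr}[\cite{FM,LS}]\label{arcs}
The $SL_m(\C[[t]])$-invariant polynomials in the coefficients of a matrix
$s(t)\in M[[t]]$ are generated by the coefficients of $\omega=\wedge^ms$.
The ideal of relations among these is generated by the coefficients of
$\pi_j(\omega\otimes\partial_t^l\omega)$ for $0\le l<j\le m$.
\end{pr}

We first carry this over to an affine curve. All tensor products below are
over $\C$, and $\Sym$ denotes symmetric tensors.

\begin{lem}\label{local}
Let $O$ be the coordinate ring of a smooth affine curve $U$, and let
$I\subset O\otimes O$ be the ideal of the diagonal. The sequence
\begin{multline*}
0\to\bigl(\Sym^{mk}(M\otimes O)\bigr)_{\mathfrak{sl}_m(O)}
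\to\Sym^k(W\otimes O)\\
\to\Sym^{k-2}(W\otimes O)\otimes\bigoplus_jU_j\otimes(O\otimes O)/I^j
\end{multline*}
is exact. Here the subscript denotes coinvariants, and the maps are
$s^{mk}\mapsto(\wedge^ms)^k$ and
$\omega^k\mapsto\omega^{k-2}\otimes(\pi_j(\omega\otimes\omega))_j$.
\end{lem}

\begin{proof}
For $O=\C[t]$ this is the graded dual of Proposition~\ref{arcs}. In general
it is a complex of finitely generated modules over $\Sym^{mk}O$, the
coordinate ring of the symmetric power $U^{(mk)}$. An element $a^{mk}$ acts
by $s\mapsto as$ and $\omega\mapsto a^m\omega$. So it suffices to check
exactness after completing along the divisors supported in an arbitrary
finite set $Z\subset U$.

Let $J$ be the ideal of $Z$. The completed complex is the inverse limit of
the complexes defined in the same way from the algebras $O/J^\nu$. It
therefore depends only on $\varprojlim O/J^\nu\simeq\C[[t]]^{|Z|}$. The same
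algebra arises from $|Z|$ points of the affine line, so the completed
complex is exact.
\end{proof}

\begin{pr}\label{square}
If $m=p$ and $q\ge mg$, then $S(L)\simeq R(L)$, compatibly with the maps of
both rings to $\bigoplus_kH^0(X(L),H^k)$.
\end{pr}

\begin{proof}
Suppose first that $q$ is large. By Propositions~\ref{dim} and~\ref{van},
$X(L)$ is integral and $R_k(L)=H^0(X(L),H^k)$. The fibres of $\kappa$ are
connected, being images of towers of projective bundles. So $R(L)$ is a ring
of continuous functions on the cone over $K^L_{m,p}$, and the maps of
Proposition~\ref{van} are restrictions of functions. There is a natural map
$S(L)\to R(L)$. Fix $k>0$. The space $R_k(L)^*$ is spanned by the
evaluations $\epsilon_\omega$ at points of the cone, and the dual map sends
$\epsilon_\omega$ to $\omega^k\in S_k(L)^*$. When an effective divisor is
added to $L$, both dual spaces map injectively to the new ones.

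Let $U={\rm Spec}\,O$ be an affine open set on which $L$ is trivialized, and
let $D$ run over the effective divisors supported outside $U$. Every finite
dimensional subspace of $M\otimes O$ lies in $\Hom(A,V\otimes\cO_C)$ for
some extension $A$ of $\cO_U^m$ with $\det A^*=L(D)$. On this space
$s\mapsto\epsilon_{\wedge^ms}$ is continuous, and it is regular where $s$ is
injective. Hence it is a polynomial map, homogeneous of degree $mk$. The
resulting map on $M\otimes O$ is $SL_m(O)$-invariant, and
$\mathfrak{sl}_m(O)$ is spanned by nilpotent elements. We obtain
$$\bigl(\Sym^{mk}(M\otimes O)\bigr)_{\mathfrak{sl}_m(O)}
\to\bigcup_DR_k(L(D))^*\to\bigcup_DS_k(L(D))^* .$$
The first map is onto, since a bundle on $U$ with trivial determinant is
trivial. The composite is bijective by Lemma~\ref{local}. So the second map
is bijective, and in particular $R_k(L)^*\subset S_k(L)^*$.

Cover $C$ by two such open sets. Any element of $S_k(L)^*$ then lies in
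$R_k(L(D_1))^*\cap R_k(L(D_2))^*$ for some $D_1,D_2$ with disjoint supports.
By repeated use of Proposition~\ref{van}, 3), this intersection is
$R_k(L)^*$. This proves the claim for large $q$.

Now let $q\ge mg$, and take $x\ne y$ and $a\gg0$. By
Proposition~\ref{van}, $R(L)$ is the quotient of $R(L(ax+ay))$ by the sum of
the kernels of the maps to $R(L(ax))$ and $R(L(ay))$. The same is true for
$S$, because $H^0(L)=H^0(L(ax))\cap H^0(L(ay))$. Hence $S(L)\simeq R(L)$.
The Pl\"ucker coordinates of $\omega(v)$, for $v\ne x,y$, generate $S(L)$.
They extend over $T$, and all the maps above preserve them. This gives the
compatibility.
\end{proof}

To reach $m>p$ we enlarge $V$ and take invariants. The estimate of weights
in the next proof follows Teleman's proof of the quantization
theorem~\cite{Te}; see also~\cite{HL}.

\begin{pr}\label{all}
Let $m\ge p$, $q\ge mg$ and $\dim X(L)=N$. Then for all $k\ge0$ we have
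$H^0(X(L),H^k)=S_k(L)$ and $H^i(X(L),H^k)=0$ for $i>0$.
\end{pr}

\begin{proof}
Put $V^+=V\oplus\C^{m-p}$, and let $\C^*$ act on the two summands with
weights $0$ and $1$. Let $f:\cX\to T$ be the equivariant family of Section~2
for $V^+$, and let $S^+$ be the ring of Definition~\ref{quad} for $V^+$. Let
$\cF$ be the Koszul complex of $t_1,\dots,t_e$ on $\cX$, twisted by $H^k$.
By Propositions~\ref{van} and~\ref{square}, its hypercohomology is $S_k^+$
in degree $0$ and vanishes in positive degrees. The generators of $S^+$ have
weights $\le0$, so the weight zero part of $S^+$ is $S(L)$. It remains to
show that restriction identifies the weight zero part of the hypercohomology
with $H^*(X(L),H^k)$.

At a fixed point of $\cX$ we have weight decompositions $A=A_0\oplus A_1$
and $B=B_0\oplus B_1$. If $a$ is the rank of $A_1$, then $H$ has weight
$-a$. For a fixed component $Z$ let $\cU_Z$ be the set of points whose limit
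at $0\in\C$ lies in $Z$. These Bia\l ynicki-Birula strata are smooth, and
their union is closed and contains $f^{-1}(0)$. Order them by the weight of
an equivariant ample bundle twisted by a high power of $H$. Then the strata
with $a>0$ can be removed one at a time, each being closed in what remains.

We claim that these removals do not change the weight zero part. Since $\cF$
is exact off $f^{-1}(0)$, we may assume that $Z$ meets this fibre. Let
$\mathcal N$ be the normal bundle of $\cU_Z$. Along $Z$ it is the negative
weight part of the tangent bundle. The local cohomology sheaf of a vector
bundle $\mathcal G$ along $\cU_Z$ has an increasing filtration with quotients
$\mathcal G\otimes\det\mathcal N\otimes\Sym^j\mathcal N$. The projection
$\cU_Z\to Z$ is affine, and functions on its fibres have weights $\le0$. So
the weights of local cohomology are at most the largest weight of
$\mathcal G\otimes\det\mathcal N$ on $Z$.

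Let $b$ be the sum of the positive weights of the $t_i$. The terms of $\cF$
have weights at most $b-ka$ on $Z$. By \eqref{tan}, $\det\mathcal N$ has
weight $-b-\chi(A_1^*\otimes B_0)$. Here $\deg A_1\le0$ and $p+a\le m$, so
$$\chi(A_1^*\otimes B_0)=-p\deg A_1+a\bigl(q-(p+a)(g-1)\bigr)>0 .$$
All the weights of local cohomology are thus negative, as claimed.

Let $\cU$ be the union of the strata with $a=0$, and let $Z$ now be its
fixed locus. As schemes, $Z\cap f^{-1}(0)=X(L)$. Along $X(L)$ the complex
$R\pi_*(A^*\otimes B)$ has no negative weights, so $df$ is an isomorphism on
negative weight spaces. Hence the $t_i$ of positive weight form a regular
sequence defining $\cU$ near $X(L)$, and by invariance near
$\cU\cap f^{-1}(0)$. On the open set that remains, $\cF$ is therefore
quasi-isomorphic to the Koszul complex of the other $t_i$ on $\cU$, twisted
by $H^k$.

Push this complex forward to $Z$ and take the weight zero part. The result
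is the twisted Koszul complex of the invariant $t_i$ on the smooth scheme
$Z$. By \eqref{tan}, their number is $\dim Z-N$ along $X(L)$. As
$\dim X(L)=N$, this complex resolves $H^k|_{X(L)}$.
\end{proof}

\begin{thm}\label{main}
Let $L$ be admissible. Then $K^L_{m,p}$ is irreducible of dimension $N$, its
homogeneous ideal is generated by the quadrics of Definition~\ref{quad}, and
its coordinate ring $S(L)$ is Cohen--Macaulay. The ring is normal if $g=0$,
or if the inequalities required for admissibility hold with $q-1$ in place
of $q$.
\end{thm}

\begin{proof}
Put $X=X(L)$. By Propositions~\ref{dim} and~\ref{all}, $S(L)$ is the ring of
sections of $H$ on the integral scheme $X$. So it is a domain with
$\Proj S(L)=K^L_{m,p}$, and it is normal when $X$ is.

For $k>0$ the bundle $K_{\cX(L)}\otimes H^k$ has no higher cohomology. The
Koszul resolution of $X$ in $\cX(L)$ gives the same for $K_X\otimes H^k$. By
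Serre duality, $H^i(X,H^{-k})=0$ for $i<N$.

Proposition~\ref{all} for $k\gg0$ shows that $R\kappa_*\cO_X$ is the
structure sheaf of $K^L_{m,p}$. Hence, for all $k\in\mathbb Z$, we have
$H^0(K^L_{m,p},\cO(k))=S_k(L)$ and $H^i(K^L_{m,p},\cO(k))=0$ for $0<i<N$.
Thus ${\rm depth}\,S(L)\ge N+1\ge\dim S(L)$, and equality holds throughout.
\end{proof}

\begin{pr}\label{sharp}
Let $g\ge1$. In each of the following cases $K^L_{m,p}$ is not an
irreducible variety of dimension $N$:
\begin{itemize}
\item[1)] $q<mg+p$, with $C$ and $L$ arbitrary;
\item[2)] $m=p$, $q$ is even and satisfies \eqref{b1} but not \eqref{b2},
$C$ is hyperelliptic, and $L$ is the pullback of $\cO_{\PP^1}(q/2)$.
\end{itemize}
\end{pr}

\begin{proof}
1) If $h^0(L)=0$, the set is empty. If $h^0(L)=1$, then $q\le g$ and the set
is the Grassmannian, of dimension $mp>N$. So let $h^0(L)\ge2$.

For $1\le b\le p$ let $K^{(b)}$ be the set of $\omega$ for which the planes
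$\omega(x)$ span a space of dimension $m+b$. It is a fibration over
$\Grass(m+b,n)$ whose fibre is open in $K^L_{m,b}$. If $h^0(L)>b$, it
contains $e_1\wedge\dots\wedge e_{m-1}\wedge\sum_{i=0}^bf_ie_{m+i}$, with
$f_i\in H^0(L)$ independent. When in addition $K^L_{m,b}$ is irreducible of
at least its expected dimension, we get
$$\dim K^{(b)}\ge N+(p-b)(mg+b-q).$$
If $q\le mg$, take $b=1$. Then $K^L_{m,1}$ is a projective space, and
$\dim K^{(1)}>N$. Otherwise take $b=q-mg$, using Theorem~\ref{main} if
$b\ge2$. Now $h^0(L)>p$, so $K^{(b)}$ has dimension at least $N$ and its
closure misses the non-empty set $K^{(p)}$.

2) The sections pulled back from $\PP^1$ form a closed subset of dimension
$mq+m^2\ge N$. It is a proper subset because $h^0(L)>q/2+1$.
\end{proof}

\section{The formula of Vafa and Intriligator}

Let $z_1,\dots,z_n$ be the roots of
$$(z-1)^n=y\,z^p ,$$
where $y$ is a variable. For a subset $I\subset\{1,\dots,n\}$ with $m$
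elements put
$$z_I=\prod_{i\in I}z_i,\qquad
\sigma_I=\sum_{i\in I}\frac{z_i-1}{mz_i+p},\qquad
\Delta_I=\prod_{i\in I,\ l\notin I}\Bigl(1-\frac{z_l}{z_i}\Bigr).$$
We write $[y^q]$ for the coefficient of $y^q$.

\begin{thm}\label{hilb}
Let $L$ be admissible. For every $k\ge0$, the Hilbert function of
$K^L_{m,p}$ is
$$\dim S_k(L)=(-1)^{(m-1)q}\,[y^q]\sum_I
z_I^{\,k+q}\,\sigma_I^{\,g}\,\Delta_I^{\,g-1}.$$
The sum on the right is a polynomial in $y$.
\end{thm}

By Proposition~\ref{all}, $\dim S_k(L)=\chi(X(L),H^k)$. Fix $x\in C$ and put
$E=A^*$, so that $H=\det E_x$. The theorem is then the case $\phi=z_I^k$ of
the next proposition. It is a fixed determinant variant of the formula of
Sinha and Zhang~\cite{SZ}, and we prove it by the method of Marian and
Oprea~\cite{MO}.

\begin{pr}\label{euler}
Suppose $\dim X(L)=N$. For a symmetric Laurent polynomial $\phi$ in $m$
variables, with associated $K$-theory class $\phi(E_x)$,
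$$\chi\bigl(X(L),\phi(E_x)\bigr)=(-1)^{(m-1)q}\,[y^q]\sum_I
\phi(z_i:i\in I)\,z_I^{\,q}\,\sigma_I^{\,g}\,\Delta_I^{\,g-1}.$$
\end{pr}

\begin{proof}
Let $\mathcal Q$ be the whole Quot scheme, and let $\Theta$ be the pullback
of the theta class of $\Pic^qC$. The local complete intersection $X(L)$
represents $[\mathcal Q]^{\rm vir}\cap\Theta^g/g!$. By Riemann--Roch, the
left side equals
$$\int_{[\mathcal Q]^{\rm vir}}\frac{\Theta^g}{g!}\,\ch\phi(E_x)\,
{\rm td}\bigl(R\pi_*(E\otimes V)-R\pi_*(E\otimes E^*)\bigr).$$
Let the diagonal torus act on $V$ with characters $a_l^{-1}$, and apply
virtual localization as in~\cite{MO}. The fixed components are the products
$\prod_{i\in I}C^{(d_i)}$ with $\sum d_i=q$. They are unobstructed, and on
them $E=\bigoplus E_i$. For the moment let $z_i=a_ie^{h_i}$ denote the Chern
character of $E_i$ at $x$. Let $\theta_i$ and $\theta_{ij}$ be the theta
classes attached to $E_i$ and $E_i\otimes E_j^*$. They satisfy
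$\sum_{i<j}\theta_{ij}=m\sum\theta_i-\Theta$.

We use two standard formulas~\cite{ACGH}. First, if one of the line bundles
$E_i\otimes a_l^{-1}$, $E_i\otimes E_j^*$ has degree $d$, theta class
$\theta$ and Chern character $z$ at $x$, then its direct image has Chern
character $z(d+1-g-\theta)$. Second, for $\beta$ pulled back from $\Pic^dC$,
$$\int_{C^{(d)}}F(h)\,\beta=\mathop{\rm Res}_{h=0}\frac{F(h)\,dh}{h^{d+1-g}}
\int_{\Pic^dC}e^{\theta/h}\beta .$$
So each summand of $E\otimes V$ contributes the factor
$(1-1/z)^{g-1-d}e^{\theta/(z-1)}$. For $l=i$ this factor is the Todd class
multiplied by the kernel of the residue formula. Each $E_i\otimes E_j^*$
with $i\ne j$ contributes the inverse of such a factor, and together these
give
$$(-1)^{(m-1)q}\prod_iz_i^{\,q-md_i}\prod_{i\ne j}(1-z_j/z_i)^{1-g}
\,\exp\Bigl(\sum_{i<j}\theta_{ij}\Bigr).$$

Put $Q(z)=\prod_l(1-a_l/z)$, $Y=z^mQ$ and $\delta=zY'/Y$, and let a
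subscript $i$ mean evaluation at $z_i$. The integral over the Picard
varieties is
$$\int\frac{\Theta^g}{g!}\,e^{\sum\delta_i\theta_i}
=\Bigl(\sigma\prod_i\delta_i\Bigr)^g,\qquad\sigma=\sum_{i\in I}1/\delta_i .$$
Indeed, it is the coefficient of $\varepsilon^g$ in the $g$th power of the
determinant of ${\rm diag}(\delta_i)+\varepsilon J$, where all entries of
$J$ are $1$. Now $Y_i$ is a local coordinate at $z_i=a_i$, and
$dh_i=dY_i/(Y_i\delta_i)$. The contribution of the fixed component is
therefore $(-1)^{(m-1)q}$ times the coefficient of $\prod Y_i^{d_i}$ in the
power series
$$\phi\;z_I^{\,q}\,\sigma^g\,
\Bigl(\prod_iQ_i\delta_i\Big/\prod_{i\ne j}(1-z_j/z_i)\Bigr)^{g-1}.$$

Summing over the $d_i$ amounts to putting every $Y_i=y$ and taking $[y^q]$.
Then $z_1,\dots,z_n$ become the roots of $\prod_l(z-a_l)=yz^p$, and
$Q_i\delta_i=\prod_{l\ne i}(1-z_l/z_i)$. So the last bracket is $\Delta_I$,
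and
$$\sigma=y\sum_{i\in I}\frac{z_i^{p-1}}{\prod_{l\ne i}(z_i-z_l)} .$$
By symmetry, $\sigma$ has no pole along $z_i=z_j$ for $i,j\in I$. Hence
$\sigma\Delta_I/y$ is a Laurent polynomial in the roots. The sum over $I$ of
$\phi\,z_I^q(\sigma\Delta_I)^g/\Delta_I$ is symmetric in the roots, with at
most simple poles on the diagonals. So it is $y^g$ times a symmetric Laurent
polynomial. Since $\prod z_l=\prod a_l$, it is a polynomial in $y$ and the
$a_l^{\pm1}$. We may therefore put all $a_l=1$, and then
$\delta=(mz+p)/(z-1)$.
\end{proof}

Finally, take a Schubert variety of $\Grass(m,n)$ whose class is the Schur
function $s_\mu$. Let $Z_\mu\subset K^L_{m,p}$ be the closure of the set of
$\omega$ for which $\omega(x)$ is non-zero and lies on this variety. Thus
$Z_\emptyset=K^L_{m,p}$.

\begin{co}\label{degree}
Let $L$ be admissible. If $g>0$ and $\mu\ne\emptyset$, assume also that
$L(-cx)$ is admissible for $1\le c\le m$. Then
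$$\deg Z_\mu=\frac{(-1)^{(m-1)q}}{n^g}\sum_Is_\mu(\zeta_i:i\in I)
\Bigl(\sum_{i\in I}\zeta_i\Bigr)^{N+g-|\mu|}
\prod_{i\in I,\ l\notin I}(\zeta_i-\zeta_l)^{g-1},$$
where $\zeta_1,\dots,\zeta_n$ are the $n$th roots of unity.
\end{co}

\begin{proof}
A point of $X(L)$ where $s(x)$ has corank $c$ is determined by a point $A'$
of $X(L(-cx))$ and a $c$-dimensional quotient of $A'_x$. These points have
codimension at least $cn-c(m-c)=c(p+c)$, which is the codimension of the
matrices of corank $c$ in $M$. Those matrices form one orbit of
$GL_m\times GL(V)$. It follows that the degeneracy locus of type $\mu$ of
$s(x)$ has codimension $|\mu|$, and that $s(x)$ is injective at its generic
points. There evaluation at $x$ is a homogeneous fibration over the
Grassmannian. So the locus is generically reduced, and the birational map
$\kappa$ sends it birationally onto $Z_\mu$. Its class is $s_\mu$ of the
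Chern roots of $E_x$, by the Kempf--Laksov formula~\cite[\S14.3]{Fu}.

Thus $\deg Z_\mu$ is the coefficient of $k^{N-|\mu|}/(N-|\mu|)!$ in
Proposition~\ref{euler}, applied to $\phi=s_\mu(z_i-1)\,z_I^k$. Put $y=v^n$,
so that $z_i=1+\zeta_iv+O(v^2)$. Then
\begin{gather*}
\log z_I=v\sum_{i\in I}\zeta_i+O(v^2),\qquad
\sigma_I=\frac vn\sum_{i\in I}\zeta_i+O(v^2),\\
\Delta_I=v^{mp}\Bigl(\prod_{i\in I,\ l\notin I}(\zeta_i-\zeta_l)+O(v)\Bigr).
\end{gather*}
The highest power of $k$ in the coefficient of $v^{nq}$ gives the formula.
\end{proof}

For $g=0$, multiply the $\zeta_i$ by an $n$th root of $(-1)^{m-1}$.
Corollary~\ref{degree} then becomes the formula for the degrees of the
generalized Schubert varieties in~\cite[Section~4]{RRW}.

\begin{thebibliography}{99}
\bibitem{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
{\em Geometry of Algebraic Curves I}, Springer, 1985.
\bibitem{Be} A.~Bertram, Towards a Schubert calculus for maps from a Riemann
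surface to a Grassmannian, {\em Internat. J. Math.} 5 (1994).
\bibitem{BDW} A.~Bertram, G.~Daskalopoulos and R.~Wentworth, Gromov
invariants for holomorphic maps from Riemann surfaces to Grassmannians,
{\em J. Amer. Math. Soc.} 9 (1996).
\bibitem{BF} A.~Braverman and M.~Finkelberg, Semi-infinite Schubert
varieties and quantum $K$-theory of flag manifolds,
{\em J. Amer. Math. Soc.} 27 (2014).
\bibitem{FM} E.~Feigin and I.~Makedonskyi, Semi-infinite Pl\"ucker relations
and Weyl modules, arXiv:1709.05674.
\bibitem{Fu} W.~Fulton, {\em Intersection Theory}, Springer, 1984.
\bibitem{GLS} A.~Gautam, F.~Lin and S.~Sinha, A Borel--Weil--Bott theorem
for Quot schemes on $\PP^1$, arXiv:2511.03519.
\bibitem{HL} D.~Halpern-Leistner, The derived category of a GIT quotient,
{\em J. Amer. Math. Soc.} 28 (2015).
\bibitem{KMM} Y.~Kawamata, K.~Matsuda and K.~Matsuki, Introduction to the
minimal model problem, {\em Adv. Stud. Pure Math.} 10 (1987).
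\bibitem{La} G.~Laumon, Faisceaux automorphes li\'es aux s\'eries
d'Eisenstein, in {\em Automorphic Forms, Shimura Varieties, and
$L$-functions I}, Academic Press, 1990.
\bibitem{LS} A.~Linshaw and B.~Song, Standard monomials and invariant theory
for arc spaces III: special linear group, arXiv:2108.08991.
\bibitem{MO} A.~Marian and D.~Oprea, Virtual intersections on the Quot
scheme and Vafa--Intriligator formulas, {\em Duke Math. J.} 136 (2007).
\bibitem{PR} M.~Popa and M.~Roth, Stable maps and Quot schemes,
{\em Invent. Math.} 152 (2003).
\bibitem{RRW} M.~S.~Ravi, J.~Rosenthal and X.~Wang, Degree of the
generalized Pl\"ucker embedding of a Quot scheme and quantum cohomology,
{\em Math. Ann.} 311 (1998); alg-geom/9402011.
\bibitem{ST} B.~Siebert and G.~Tian, On quantum cohomology rings of Fano
manifolds and a formula of Vafa and Intriligator,
{\em Asian J. Math.} 1 (1997).
\bibitem{SZ} S.~Sinha and M.~Zhang, Quantum $K$-invariants via Quot schemes
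I, II, arXiv:2406.12191, arXiv:2410.23486.
\bibitem{SS} F.~Sottile and B.~Sturmfels, A sagbi basis for the quantum
Grassmannian, {\em J. Pure Appl. Algebra} 158 (2001).
\bibitem{Te} C.~Teleman, The quantization conjecture revisited,
{\em Ann. of Math.} 152 (2000).
\end{thebibliography}
\end{document}
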